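\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\ann}{\mathfrak a}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\grten}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\begin{document}
\title[Finite-Dimensional Differential Structures]{On Finite-Dimensional
Differential Structures\\ on Quantum Principal Bundles}
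\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A complete calculus on a quantum principal bundle and a natural bicovariant
calculus on its structure group are constructed from an arbitrary algebra of
horizontal forms, without assuming that regular connections exist. The calculus
on the group can be chosen finite-dimensional exactly when some hermitian
covariant derivative has Leibniz defect and curvature of finite rank. If the base
forms are generated in degrees zero and one, every second-order calculus with
$n$ vertical directions is a quotient of a complete calculus with at most
$n+n^2$, and there are bundles for which $n(n+1)/2$ are needed. For compact Lie
groups and Drinfeld--Jimbo groups, under a finiteness condition on the
centralizer of the base forms, the natural calculus is finite-dimensional if and
only if an Atiyah-type map has finite rank.
\end{abstract}
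\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the passage from horizontal forms on a quantum
principal bundle to a complete differential calculus, and with the size of the
calculus on the structure group which this passage requires.

Let $G$ be a compact matrix quantum group \cite{W1}, with Hopf *-algebra
$(\A,\phi,\epsilon,\kappa)$. Let $P=(\B,i,F)$ be a quantum principal $G$-bundle
over a quantum space $M$, in the sense of \cite{D2}. A {\it horizontal structure}
on $P$ consists of a non-negatively graded *-algebra $\Hh$ with $\Hh^0=\B$, a
grade-preserving coaction $F\colon\Hh\to\Hh\otimes\A$ which is a *-homomorphism
extending the given one, and a hermitian differential $d_M$ on the algebra
$\Omega_M$ of invariant elements. A {\it preconnection} is a covariant hermitian
antiderivation of $\Hh$, of degree one, extending $d_M$.

\DJ ur\dj evi\'c \cite{D} proved that {\it if preconnections exist}, they
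determine a bicovariant *-calculus $\Psi$ on $G$ and a calculus $\Omega_P$ on $P$
with horizontal part $\Hh$. The regular connections of $\Omega_P$ are
multiplicative, and correspond bijectively to preconnections. Two questions are
left by this theorem. It does not apply to structures without preconnections. And
$\Psi$ may be infinite-dimensional, in which case it does not decide whether
some finite-dimensional calculus on $G$ is compatible with $\Hh$.

Several reconstruction theorems have been obtained since. Brzezi\'nski and Majid
\cite{BM} build a first-order calculus from a universal connection and a given
calculus on $G$, after factorizing the horizontal forms by the failure of
regularity. Non-regular connections are also treated in \cite{D3}, where this
failure belongs to the initial data. \'Ca\'ci\'c reconstructs calculi with
bimodule connections, up to the second order for general $G$ \cite{C1} and in all
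orders for $U(1)$ \cite{C2}. A recent account of complete calculi is \cite{DLW},
and the related problem of lifting derivations is studied in \cite{SW}.

Our results are the following. By the {\it vertical dimension} of a calculus on
$P$ we mean the dimension of the underlying calculus on $G$.

First, the hypothesis of \cite{D} can be removed. Every horizontal structure
carries {\it weak preconnections} $D$, each with a Leibniz defect $\ell_D$ and a
curvature $\varrho_D$. They determine a natural pair $(\Psi,\Omega_P)$, which is
the pair of \cite{D} whenever the latter is defined (Theorem~\ref{thm:constr} and
Corollary~\ref{cor:nat}). For a single $D$, this step is a variant of the
constructions in \cite{BM,D3}. Its purpose here is to make the ideal of $\Psi$
explicit enough for the finiteness theorems, which are the main contribution.

Secondly, a calculus of finite vertical dimension exists if and only if $\ell_D$
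and $\varrho_D$ have finite rank for some $D$. No condition arises from higher
orders, whatever $G$ is. If $\Omega_M$ is generated in degrees zero and one, then
every second-order calculus of vertical dimension $n$ is a quotient of a complete
calculus of vertical dimension $n+s$, where $s\le n^2$ is the number of quadratic
relations among the invariant forms on $G$. The bound $n+s$ is optimal for
infinitely many $n$, with $s=n(n-1)/2$ (Theorem~\ref{thm:fin}).

Thirdly, for compact Lie groups and Drinfeld--Jimbo groups the criterion reduces
to one invariant, the {\it Atiyah map} $\alpha$, provided that the centralizer of
$\Omega_M$ satisfies a finiteness condition. The natural calculus is then
finite-dimensional as soon as any compatible calculus is, and this happens
exactly when $\alpha$ has finite rank (Theorem~\ref{thm:lie}). We also
characterize the quantum groups for which $\alpha$ is the only obstruction
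(Theorem~\ref{thm:good}).

Section 2 introduces weak preconnections. The calculi are constructed in
Section~3, and Section 4 deals with the Atiyah map. Section 5 contains remarks on
the hypotheses. A cohomological lemma and the extremal examples are placed in two
appendices.

\section{Weak Preconnections and Their Basic Properties}

All commutators are graded, and
$(\varphi\psi)^*=(-1)^{|\varphi||\psi|}\psi^*\varphi^*$. We write
$\phi(a)=a^{(1)}\otimes a^{(2)}$, and $x\mapsto x_{(0)}\otimes x_{(1)}$ for right
coactions. Put $\A^+=\ker\epsilon$ and $\bar a=\kappa(a)^*$. ``Cofinite'' means
of finite codimension.

A {\it crossed module} is a right $\A$-module and comodule in which the coaction
sends $x\circ a$ to $x_{(0)}\circ a^{(2)}\otimes\kappa(a^{(1)})x_{(1)}a^{(3)}$. A
{\it crossed *-module} also has an antilinear involution, compatible with the
coaction, with $(x\circ a)^*=x^*\circ\bar a$. The space $\A$ is a crossed
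*-module under right multiplication, the adjoint coaction, and $a\mapsto-\bar a$.
For maps defined on subspaces of $\A$, the words {\it covariant} and
{\it hermitian} refer to this structure. A *-stable crossed submodule
$\R\subseteq\A^+$ will be called a {\it crossed ideal}. We shall use three
elementary facts.
\begin{itemize}
\item[(F1)] A covariant hermitian map from a crossed ideal to $\Hh^1$ extends to
such a map on $\A$, vanishing at $1$. One extends it by cosemisimplicity, and
takes the hermitian part.
\item[(F2)] In a crossed *-module, the largest submodule contained in a *-stable
subcomodule is again a *-stable subcomodule. This follows from
$x_{(0)}\circ a\otimes x_{(1)}=(x\circ a^{(2)})_{(0)}\otimes
a^{(1)}(x\circ a^{(2)})_{(1)}\kappa(a^{(3)})$.
\item[(F3)] As $\A$ is finitely generated, a cofinite right ideal $\R$ is
finitely generated. Hence $\R\ann$ is cofinite for each cofinite ideal $\ann$.
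\end{itemize}

Crossed ideals $\R$ correspond to bicovariant *-calculi $\Gamma$, with
$\Gamma_\inv=\A^+/\R$ \cite{W2}. Put $\pi(a)=\kappa(a^{(1)})da^{(2)}$. The
universal envelope is $\Gamma^\wedge=\A\otimes\Gamma_\inv^\wedge$, where
$\Gamma^\wedge_\inv$ is the quotient of the tensor algebra $\Gamma_\inv^\otimes$
by the ideal generated by
$$S=\{\pi(a^{(1)})\otimes\pi(a^{(2)}):a\in\R\},$$
see \cite[Section 2]{D2}. We put $s(\R)=\dim S$, and introduce the crossed ideal
$$\R^{(2)}=\{a\in\R:\pi(a^{(1)})\otimes\pi(a^{(2)})=0\}
=\phi^{-1}(\R\otimes\A+\A\otimes\R).$$
Its codimension in $\R$ is $s(\R)\le(\dim\Gamma_\inv)^2$.

Let a horizontal structure be fixed.

\begin{defn}
A (complete) {\it calculus on $P$ over $\Gamma$} is a graded-differential
*-algebra $W$, generated as such by a graded *-subalgebra identified with $\Hh$,
with the following properties. The differential extends $d_M$. The map $F$
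extends to a homomorphism $\widehat F\colon W\to W\grten\Gamma^\wedge$ of
graded-differential algebras. Finally, $\Hh=\widehat F^{-1}(W\otimes\A)$.

A {\it second-order calculus} is defined in the same way, after factorizing all
the algebras involved by their elements of total degree greater than two.
\end{defn}

A {\it connection} in $W$ is a hermitian map $\omega\colon\A\to W^1$, vanishing
on $\CC1+\R$, with
\begin{equation}\label{con}
\widehat F\omega(a)=\omega(a^{(2)})\otimes\kappa(a^{(1)})a^{(3)}+1\otimes\pi(a).
\end{equation}
It is {\it multiplicative} if $\omega(a^{(1)})\omega(a^{(2)})=0$ for $a\in\R$.
Its covariant derivative is the map $D\colon\Hh\to\Hh$ defined by
\begin{equation}\label{dD}
d\varphi=D\varphi+(-1)^{|\varphi|}\varphi_{(0)}\omega(\varphi_{(1)}).
\end{equation}

Since $\A$ is cosemisimple and the action is free, there is \cite{S,BH} a linear
map $\tau\colon\A\to\B\otimes\B$, written $\tau(a)=a^{[1]}\otimes a^{[2]}$, with
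$\tau(1)=1\otimes1$, $a^{[1]}a^{[2]}=\epsilon(a)1$ and
$$a^{[1]}\otimes F(a^{[2]})=\tau(a^{(1)})\otimes a^{(2)},\qquad
a^{[1]}_{(0)}\otimes a^{[2]}\otimes a^{[1]}_{(1)}
=\tau(a^{(2)})\otimes\kappa(a^{(1)}).$$
It follows that, for $\varphi\in\Hh$,
\begin{equation}\label{tau}
a^{[1]}F(a^{[2]})=1\otimes a,\qquad
\varphi_{(0)}\varphi_{(1)}^{[1]}\otimes\varphi_{(1)}^{[2]}\in\Omega_M\otimes\B.
\end{equation}
By the first formula, a linear map $f$ from $\A$ to a left $\B$-module is
determined by the elements $b_{(0)}f(b_{(1)})$, $b\in\B$. We refer to this as
{\it cancellation}. By the second, $\Hh=\Omega_M\B$. In particular, if
$\Omega_M^0$ generates the differential algebra $\Omega_M$, then $\B$ generates
every calculus, as is required in \cite{D2}.

Let $\Uu$ be the graded algebra generated by $\Hh$ and by symbols $d\varphi$,
linear in $\varphi\in\Hh$, subject to the graded Leibniz rule and to
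$d\xi=d_M\xi$ for $\xi\in\Omega_M$. It is a graded-differential *-algebra. For
every $\Gamma$, the map $F$ extends to
$\widehat F\colon\Uu\to\Uu\grten\Gamma^\wedge$. Every calculus $W$, complete or
second-order, is the image of a canonical homomorphism $p\colon\Uu\to W$.

By a {\it covariant derivative} we mean a covariant linear map
$D\colon\Hh\to\Hh$ of degree one with $D1=0$ and
$$D(\xi\varphi)=d_M(\xi)\varphi+(-1)^{|\xi|}\xi D\varphi\qquad
(\xi\in\Omega_M,\ \varphi\in\Hh).$$
By \eqref{tau}, an example is
$\varphi\mapsto d_M(\varphi_{(0)}\varphi_{(1)}^{[1]})\varphi_{(1)}^{[2]}$. As in
Connes' treatment of spectral triples \cite{Co}, each $D$ defines a
representation $\lambda_D$ of the algebra $\Uu$ in the space $\Hh$. Here
$\varphi$ acts by left multiplication, and $d\varphi$ by the commutator of $D$
with this operator. Consequently $\Hh$ embeds in $\Uu$, and
\begin{equation}\label{faith}
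\Hh\cap\ker\lambda_D=0.
\end{equation}
Let us put
$$\omega_D(a)=a^{[1]}(d-D)a^{[2]},\qquad \ell_D(a)=\lambda_D(\omega_D(a)),\qquad
\varrho_D(a)=-a^{[1]}D^2a^{[2]}.$$
We call $\ell_D$ the {\it Leibniz defect} and $\varrho_D$ the {\it curvature}.
Writing arguments of operators in square brackets, we have
$$\ell_D(a)[\psi]=a^{[1]}\bigl(D(a^{[2]}\psi)-D(a^{[2]})\psi-a^{[2]}D\psi\bigr).$$
The next identities are familiar for connections \cite{D2}.

\begin{lem}
The map $\omega=\omega_D$ satisfies \eqref{con} and \eqref{dD} in $\Uu$.
Moreover,
\begin{gather}
\omega(a)\psi=\ell_D(a)[\psi]+(-1)^{|\psi|}\psi_{(0)}\omega(a\psi_{(1)})
\qquad(a\in\A^+,\ \psi\in\Hh),\label{com}\\
d\omega(a)+\omega(a^{(1)})\omega(a^{(2)})=\varrho_D(a)\qquad(a\in\A).\label{str}
\end{gather}
\end{lem}
\begin{proof}
The map $d-D$ is left $\Omega_M$-linear in the graded sense, so \eqref{dD}
follows from \eqref{tau}. For $b\in\B$ we have
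$\widehat F(d-D)b=(d-D)b_{(0)}\otimes b_{(1)}+b_{(0)}\otimes db_{(1)}$, and the
properties of $\tau$ give \eqref{con}. To obtain \eqref{com}, compute
$a^{[1]}(d-D)(a^{[2]}\psi)$ once by \eqref{dD} and once by the Leibniz rule for
$d$. Finally, applying $d$ to \eqref{dD} gives
$$0=D^2\varphi+\varphi_{(0)}\bigl(d\omega(\varphi_{(1)})
+\omega(\varphi_{(1)}^{(1)})\omega(\varphi_{(1)}^{(2)})\bigr),$$
and \eqref{str} follows from \eqref{tau}.
\end{proof}

\begin{lem}\label{lem:dec}
Let $J\subseteq\Uu$ be a graded-differential ideal with $J\cap\Hh=0$ and
$\widehat F(J)\subseteq J\grten\Gamma^\wedge$. Suppose that
$\omega_D(\R)\subseteq J$ and $\varrho_D(\R)=0$. Then $\omega_D$ induces a
homomorphism $\Gamma_\inv^\wedge\to W=\Uu/J$, the multiplication map
$\Hh\otimes\Gamma^\wedge_\inv\to W$ is bijective, and
$\widehat F^{-1}(W\otimes\A)=\Hh$.
\end{lem}
\begin{proof}
The homomorphism exists by \eqref{str}. The multiplication map is surjective by
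\eqref{dD} and \eqref{com}. Let $w$ be the image of a non-zero tensor, and let
$\sum\varphi_j\otimes\vartheta_j\ne0$ be the component of this tensor of highest
degree $k$ in the second factor. By \eqref{con}, the component of
$\widehat F(w)$ in $W\otimes\Gamma^{\wedge k}$ is
$\sum F(\varphi_j)(1\otimes\vartheta_j)$. It is non-zero because $\Hh$ embeds in
$W$. Hence $w\neq0$, and $\widehat F(w)\in W\otimes\A$ only if $k=0$.
\end{proof}

Taking $\R=0$ and $J=0$, we see that $\Uu$ is a calculus over the universal
calculus on $G$. In particular $\omega_D-\omega_{D'}$ always takes values in
$\Hh^1$.

\begin{defn}
A {\it weak preconnection} is a covariant derivative which is hermitian in the
sense that
$D(\varphi^*)=D(\varphi)^*-\ell_D(\overline{\varphi_{(1)}})[\varphi_{(0)}^*]$ for
all $\varphi\in\Hh$.
\end{defn}

\begin{lem}\label{lem:weak}
{\rm(i)} Weak preconnections exist, and $D\mapsto\omega_D$ maps them bijectively
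onto the connections in $\Uu$.

{\rm(ii)} The preconnections are the weak preconnections with $\ell_D=0$.

{\rm(iii)} Every complete or second-order calculus has a connection. Each of its
connections equals $p\omega_D$ for a unique weak preconnection $D$.
\end{lem}
\begin{proof}
(i) A solution $\omega$ of \eqref{con} in $\Uu$ with $\omega(1)=0$ defines a
covariant derivative $D$ by \eqref{dD}, and $\omega=\omega_D$ by cancellation.
The map $a\mapsto-\omega(\bar a)^*$ is another solution. So the mean of the two
is a connection, and $\chi(a)=\omega(a)+\omega(\bar a)^*$ is horizontal. Take the
adjoint of \eqref{dD}, apply $\lambda_D$ and evaluate at $1$. This gives
$$D(\varphi^*)=D(\varphi)^*-\ell_D(\overline{\varphi_{(1)}})[\varphi_{(0)}^*]
+\chi(\varphi_{(1)})^*\varphi_{(0)}^*.$$
By cancellation, $D$ is a weak preconnection if and only if $\chi=0$.

(ii) Applying $\lambda_D$ to \eqref{dD}, we find that $D$ is an antiderivation
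exactly when $\ell_D=0$.

(iii) Let $\omega$ be a connection in $\Uu$. By \eqref{con}, $p\omega$ maps $\R$
into $\Hh^1$. Extend this map by (F1) and subtract it from $\omega$. The result
is a connection in $\Uu$ whose image is a connection in $W$. Both in $\Uu$ and in
$W$, two connections differ by a covariant hermitian map into $\Hh^1$. Hence
every connection in $W$ has a unique lift.
\end{proof}

The graded centralizer of $\Omega_M$ in $\Uu$ is a crossed *-module under the
Miyashita--Ulbrich action $c\circ a=a^{[1]}ca^{[2]}$, compare \cite{DT}. Indeed,
\eqref{tau} gives
\begin{equation}\label{MU}
c\psi=(-1)^{|c||\psi|}\psi_{(0)}(c\circ\psi_{(1)})\qquad(\psi\in\Hh),
\end{equation}
and the axioms follow by cancellation. Let $\Z^k$ be the intersection of this
centralizer with $\Hh^k$. Let $\E$ be its intersection with the space
$\Hh^1\oplus\omega_D(\A^+)$, which does not depend on $D$. By \eqref{com}, $\E$
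is a crossed *-module and $\nu(\varphi+\omega_D(a))=a$ is a morphism. We obtain
an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\Z^1\longrightarrow\E\overset{\nu}{\longrightarrow}\R_0
\longrightarrow0,
\end{equation}
where $\R_0$ is a crossed ideal.

\begin{defn}
The {\it Atiyah map} $\alpha$ assigns to $a\in\A^+$ the class, modulo commutators
with elements of $\Hh^1$, of the antiderivation $\Omega_M\to\Hh$ given by
$\xi\mapsto[\omega_D(a),\xi]=\ell_D(a)[\xi]$.
\end{defn}

This map is independent of the covariant derivative $D$, and $\ker\alpha=\R_0$.

\begin{lem}\label{lem:RD}
Let $D$ be a weak preconnection, and put $\R_D=\A^+\cap\ker\ell_D$.

{\rm(i)} $\R_D$ is a crossed ideal contained in $\R_0$, and $\omega_D$ splits
\eqref{seq} over $\R_D$. Conversely, if $N\subseteq\E$ is a *-stable crossed
submodule with $N\cap\Z^1=0$, then $\nu(N)\subseteq\R_{D'}$ for some weak
preconnection $D'$.

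{\rm(ii)} For $a\in\R_D$ we have
$\lambda_D(d\omega_D(a))[\psi]=\psi_{(0)}\varrho_D(a\psi_{(1)})$.

{\rm(iii)} Let $\R\subseteq\R_D$ be a crossed ideal. Then $\varrho_D$ restricts
to an $\A$-linear map $\R^{(2)}\to\Z^2$. If $\omega_{D'}=\omega_D$ on $\R$, then
$\varrho_{D'}=\varrho_D$ on $\R^{(2)}$.
\end{lem}
\begin{proof}
(i) Write $\omega=\omega_D$. By \eqref{com} and \eqref{MU}, an element $a\in\A^+$
lies in $\R_D$ if and only if $\omega(a)\in\E$ and
$\omega(a)\circ a'=\omega(aa')$ for all $a'\in\A$. Since $\nu$ is $\A$-linear,
this says that $\omega(\R_D)$ is the largest submodule of $\E$ contained in
$\E\cap\omega(\A^+)$. Now (F2) applies. Conversely, $(\nu|_N)^{-1}-\omega$ is a
covariant hermitian map $\nu(N)\to\Hh^1$. Extending it by (F1) and adding it to
$\omega$, we obtain a connection $\omega_{D'}$ with
$N\subseteq\omega_{D'}(\A^+)$. Thus $\nu(N)\subseteq\R_{D'}$.

(ii) Differentiating \eqref{com}, we find that
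\begin{equation}\label{dcom}
d\omega(a)\,\psi\equiv\psi_{(0)}\,d\omega(a\psi_{(1)})
\end{equation}
modulo the ideal generated by $\omega(a\A)$. This ideal is annihilated by
$\lambda_D$. Also $\lambda_D(d\omega(a'))[1]=\varrho_D(a')$ for every $a'$, by
\eqref{str} and because the operators $\ell_D(\cdot)$ annihilate $1$. It remains
to apply both sides of \eqref{dcom} to $1$.

(iii) Let $a\in\R^{(2)}$. By \eqref{str}, $d\omega(a)$ is congruent both to
$\varrho_D(a)$ and to $\varrho_{D'}(a)$ modulo the ideal generated by
$\omega(\R)$. So these two forms coincide, by \eqref{faith}. Moreover (ii) becomes
$\varrho_D(a)\psi=\psi_{(0)}\varrho_D(a\psi_{(1)})$, which gives the first claim.
\end{proof}

\section{Construction of the Calculi}

For a non-empty set $\Ll$ of weak preconnections let us put
$$\widehat\R_\Ll=\bigl\{a\in\A^+:\ \ell_D(a)=0,\ \ \varrho_D(a\A)=0,\ \
\omega_D(a)=\omega_{D'}(a)\ \text{ for all }D,D'\in\Ll\bigr\}.$$
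By \eqref{str}, curvatures are covariant and hermitian. Hence $\widehat\R_\Ll$ is
a crossed ideal, by Lemma~\ref{lem:RD}(i) and (F2). Let $\Psi_\Ll$ be the
corresponding calculus on $G$. By Lemma~\ref{lem:RD}(ii), the first two
conditions say that $\lambda_D$ annihilates $\omega_D(a)$ together with its
differential. This imitates Cartan's passage from a Pfaffian system to its
derived system.

\begin{thm}\label{thm:constr}
Let $\Gamma$ correspond to a crossed ideal $\R$. There is a calculus on $P$ over
$\Gamma$, in which every $D\in\Ll$ is the covariant derivative of a
multiplicative connection, if and only if $\R\subseteq\widehat\R_\Ll$. This
calculus is unique, and each $D\in\Ll$ identifies it with
$\Hh\otimes\Gamma_\inv^\wedge$.
\end{thm}
\begin{proof}
Suppose that $\R\subseteq\widehat\R_\Ll$. Let $J\subseteq\Uu$ be the ideal
generated by $\omega_D(\R)$ and $d\omega_D(\R)$. It is a graded-differential
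*-ideal, independent of $D\in\Ll$, and
$\widehat F(J)\subseteq J\grten\Gamma^\wedge$ by \eqref{con}.
Lemma~\ref{lem:RD}(ii) gives $\lambda_D(J)=0$, so $J\cap\Hh=0$ by \eqref{faith}.
By Lemma~\ref{lem:dec}, $\Uu/J$ has all the required properties.

Conversely, let $W$ be such a calculus. By cancellation, the connection with
covariant derivative $D$ is $p\omega_D$. Let $a\in\R$. By \eqref{com} and
\eqref{str}, $p$ annihilates the horizontal forms $\ell_D(a)[\psi]$,
$\varrho_D(a)$ and $\omega_D(a)-\omega_{D'}(a)$. So they vanish, and
$\R\subseteq\widehat\R_\Ll$. The map $\Uu/J\to W$ is bijective, because
Lemma~\ref{lem:dec} applies to both algebras.
\end{proof}

\begin{defn}
A weak preconnection $D$ is {\it optimal} if the rank of the linear map $\ell_D$,
counted in $\{0,1,\dots,\infty\}$, is the least possible. Let $\Ll$ be the set of
optimal weak preconnections. The {\it natural calculi} are $\Psi=\Psi_\Ll$ and
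the calculus $\Omega_P$ over $\Psi$ given by Theorem~\ref{thm:constr}.
\end{defn}

\begin{cor}\label{cor:nat}
The natural calculi are defined for every horizontal structure. The connections
in $\Omega_P$ whose Leibniz defect has the least rank are multiplicative, and
correspond bijectively to optimal weak preconnections. Every automorphism of the
horizontal structure extends to $\Omega_P$. If preconnections exist, then $\Psi$
and $\Omega_P$ are the calculi of \cite{D}.
\end{cor}
\begin{proof}
The first two statements follow from Lemma~\ref{lem:weak} and the theorem. An
automorphism extends to $\Uu$ and permutes the optimal $\omega_D$, so it
preserves $J$. If preconnections exist, they are exactly the optimal weak
preconnections. Then $\varrho_D$ and $\omega_{D+E}-\omega_D$ are the maps
$\varrho^\natural_D$ and $\chi^\natural_E$ of \cite{D}, and their kernels in
$\A^+$ are right ideals. Hence $\widehat\R_\Ll$ is the ideal defined there. The
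calculi on $P$ agree by uniqueness.
\end{proof}

We now come to the main theorem. No condition on connections is imposed on the
calculi which occur in its hypotheses.

\begin{thm}\label{thm:fin}
{\rm(i)} Let $D$ be a weak preconnection, and let $\R\subseteq\R_D$ be a crossed
ideal of finite codimension $n$ in $\A^+$. If $\varrho_D$ has rank $r$ on
$\R^{(2)}$, then
$$\dim(\Psi_{\{D\}})_\inv\le n+s(\R)+r\le n+n^2+r.$$

{\rm(ii)} A calculus of finite vertical dimension exists if and only if $\ell_D$
and $\varrho_D$ have finite rank for some weak preconnection $D$.

{\rm(iii)} Suppose that the algebra $\Omega_M$ is generated in degrees zero and
one, and let $\dim\Gamma_\inv=n$. A second-order calculus over $\Gamma$ exists if
and only if some weak preconnection satisfies
\begin{equation}\label{second}
\ell_D(\R)=0,\qquad\varrho_D(\R^{(2)})=0.
\end{equation}
Every such calculus is a quotient of a complete calculus which has a
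multiplicative connection and vertical dimension $n+s(\R)$.

{\rm(iv)} Let $n=(4^m-1)/3$ with $m\ge2$. There is a horizontal structure, with
$\Omega_M$ generated by $\Omega_M^0$ as a differential algebra, which has a
second-order calculus of vertical dimension $n$, while each of its complete
calculi has vertical dimension at least $n+s(\R)=n(n+1)/2$.
\end{thm}
\begin{proof}
(i) By Lemma~\ref{lem:RD}(iii), $\R^{(2)}\cap\ker\varrho_D$ is a right ideal. So
it is contained in $\widehat\R_{\{D\}}$. Its codimension in $\A^+$ is
$n+s(\R)+r$.

(ii) Sufficiency follows from (i). Conversely, let $W$ be a calculus over
$\Gamma$, and choose a connection $p\omega_D$ in it. Applying $p$ to \eqref{com}
and \eqref{str}, we obtain \eqref{second}. If $\R$ is cofinite, so is $\R^{(2)}$.

(iii) For a second-order calculus $W$, the same argument gives
$\varrho_D(\R^{(2)})=0$, and $\ell_D(\R)[\psi]=0$ for $|\psi|\le1$. By
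\eqref{com}, the forms $\psi$ annihilated by $\ell_D(\R)$ constitute a
subalgebra. As $\Hh=\Omega_M\B$ is generated in degrees zero and one,
\eqref{second} holds. Therefore $\R^{(2)}\subseteq\widehat\R_{\{D\}}$, and
Theorem~\ref{thm:constr} gives a complete calculus $\Uu/J$ for the crossed ideal
$\R^{(2)}$. The generators of $J$ lie in $\ker p$, so $W$ is a quotient of
$\Uu/J$.

Now assume \eqref{second}. Let $I$ be the ideal, and $J$ the differential ideal,
generated by $\omega_D(\R)$. By \eqref{com} we have
$\omega_D(\R)\Hh\subseteq\Hh\omega_D(\R)$. So the decomposition of $\Uu$ in
Lemma~\ref{lem:dec} induces $\Uu/I=\Hh\otimes\Gamma_\inv^\otimes$. By
\eqref{dcom}, the part of $J/I$ of degree at most two is spanned by the elements
$$b\varrho_D(a)\otimes1-b\otimes\pi(a^{(1)})\otimes\pi(a^{(2)})
\qquad(b\in\B,\ a\in\R).$$
Since $\varrho_D(\R^{(2)})=0$, they span the graph of a linear map
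$\B\otimes S\to\Hh^2$. Let $W$ be the truncation of $\Uu/J$, and let $S'$ be a
complement of $S$ in $\Gamma_\inv^{\otimes2}$. Then $W^0=\B$ and
$$W^1=\Hh^1\oplus(\B\otimes\Gamma_\inv),\qquad
W^2=\Hh^2\oplus(\Hh^1\otimes\Gamma_\inv)\oplus(\B\otimes S').$$
The argument with highest components in Lemma~\ref{lem:dec} shows that the
horizontal forms of $W$ are those of $\Hh$. So $W$ is a second-order calculus.

Statement (iv) is proved in Appendix B.
\end{proof}

\section{Finite-Dimensionality and the Atiyah Map}

Since $\R_D\subseteq\ker\alpha$, a calculus of finite vertical dimension can exist
only if $\alpha$ has finite rank. In this section we study the converse.

The functor $\Ext$ will be taken in the category of crossed modules, unless a
ring is indicated. Morphisms from $\A$ to a crossed module correspond to its
invariant elements, so $\A$ is projective. Hence
$$\Ext^1(\R,Z)=\Ext^2(\A/\R,Z)$$
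for crossed submodules $\R\subseteq\A$, naturally in $\R$. Also, tensoring with a
finite-dimensional crossed module $V$ is exact and has an exact right adjoint,
given by a dual $V^\vee$. So $\Ext^2(Y\otimes V,Z)=\Ext^2(Y,Z\otimes V^\vee)$,
naturally in $Y$.

By a {\it Drinfeld--Jimbo group} we mean the $q$-deformation, $0<q<1$, of a
simply connected compact semisimple Lie group.

\begin{thm}\label{thm:lie}
Let $G$ be a compact Lie group or a Drinfeld--Jimbo group. Suppose that the
annihilator $\ann$ of $\Z^1\oplus\Z^2$ is cofinite in $\A$, as it is when these
spaces are finite-dimensional. Then the following are equivalent.

{\rm(a)} The Atiyah map has finite rank.

{\rm(b)} Some calculus on $P$ has finite vertical dimension.

{\rm(c)} The natural calculus $\Omega_P$ has finite vertical dimension.

\noindent In the Drinfeld--Jimbo case, moreover, preconnections exist if and only
if $\alpha=0$.
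\end{thm}
\begin{proof}
We have seen that (c)$\Rightarrow$(b)$\Rightarrow$(a). Assume (a). It suffices to
find a cofinite crossed ideal $\R_1$ contained in $\R_D$ for every optimal $D$.
Indeed, by Lemma~\ref{lem:RD} the maps $\omega_D-\omega_{D'}\colon\R_1\to\Z^1$
and $\varrho_D\colon\R_1^{(2)}\to\Z^2$ are then $\A$-linear. So the ideal of
$\Psi$ contains $\R_1^{(2)}\ann$, which is cofinite by (F3).

By (F3), there is a finite-dimensional *-stable subcomodule of $\E$ whose image
generates $\R_0$. Let $\E'$ be the submodule which it generates, and put
$Z=\E'\cap\Z^1$. In both cases $\A$ is Noetherian. So $Z$ is finitely generated
and annihilated by $\ann$, hence finite-dimensional.

Let $G$ be a Drinfeld--Jimbo group. By Lemma~\ref{lem:white},
$\Ext^1(\R_0,Z)=0$. So $\E'\to\R_0$ has a splitting, whose hermitian part is a
splitting as well. By Lemma~\ref{lem:RD}(i), $\R_D=\R_0$ for every optimal $D$.
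Thus we may take $\R_1=\R_0$. The last assertion also follows.

Let $G$ be a compact Lie group. Then $\A$ is commutative, and crossed modules are
the $\A$-modules equivariant under conjugation. The ideal $\ann$ is stable under
conjugation and under $a\mapsto\bar a$. Hence $\E'\circ\ann^j$ is a *-stable
crossed submodule. By the Artin--Rees lemma, it meets $Z$ trivially for large
$j$. By Lemma~\ref{lem:RD}(i), some $\R_D$ contains $\R_0\ann^j$. Therefore the
number $k=\dim\R_0/\R_D$, which is the same for all optimal $D$, is finite.

Let $D$ be optimal, and put $N=\omega_D(\R_D)$. The module $Y=\E/N$ is an
extension of $\R_0/\R_D$ by $\Z^1$, so $\A$ acts on it through a
finite-dimensional commutative algebra. For large $j$ the image of $\ann^j$ in
this algebra is generated by an idempotent, which annihilates $\Z^1$. Hence
$Y\circ\ann^j$ meets $\Z^1$ trivially, and so does $N+\E\circ\ann^j$. By
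Lemma~\ref{lem:RD}(i) and optimality, $\R_0\ann^j\subseteq\R_D$. Thus $\ann$ acts
nilpotently on the $k$-dimensional space $\R_0/\R_D$, and we may take
$\R_1=\R_0\ann^k$.
\end{proof}

The quantum groups for which (a) implies (b) can be described exactly. We borrow
Serre's term for the analogous property of discrete groups.

\begin{defn}
The quantum group $G$ is {\it good} if every extension
$0\to Z\to E\to\A^+\to0$ of crossed modules, with $Z$ finite-dimensional, splits
over some cofinite crossed submodule of $\A^+$.
\end{defn}

\begin{thm}\label{thm:good}
A compact matrix quantum group $G$ is good if and only if every horizontal
structure on a $G$-bundle, with $\Z^1\oplus\Z^2$ finite-dimensional and $\alpha$
of finite rank, has a calculus of finite vertical dimension.
\end{thm}
\begin{proof}
Let $G$ be good. Put $V=\A/\R_0$, and let
$e\in\Ext^2(V,\Z^1)=\Ext^2(\CC,\Z^1\otimes V^\vee)$ be the class of \eqref{seq}.
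As an element of the second group, $e$ is annihilated by the pull-back along an
epimorphism $Y\to\CC$ with $Y$ finite-dimensional. So, as an element of the
first, it is annihilated by the pull-back along $Y\otimes V\to V$. Lift the
projection $\A\to V$ to $Y\otimes V$. Then \eqref{seq} splits over the kernel of
the lift. The image $N$ of this splitting is cofinite in $\E$, and so is
$N\cap N^*$. By Lemma~\ref{lem:RD}(i), some $\R_D$ is cofinite. Since
$\varrho_D(\R_D^{(2)})\subseteq\Z^2$, Theorem~\ref{thm:fin}(i) applies.

Now let $0\to Z\to E\to\A^+\to0$ violate the definition. In particular $\A$ is
infinite-dimensional. Replacing $E$ by its fibre product over $\A^+$ with the
conjugate extension, we may assume that this is a sequence of crossed *-modules.
Then $\mathcal M=\A\otimes E$ is a bicovariant *-bimodule \cite{W2}. It has a
projection $\sigma$ onto the universal first-order calculus on $G$, with kernel
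$\mathcal I=\A\otimes Z$. Put
$$\B_0=\{(a,x)\in\A\oplus\mathcal M:\sigma(x)=da\},\qquad
(a,x)(a',x')=(aa',ax'+xa').$$
This is a bicomodule *-algebra, and a square-zero extension of $\A$. The right
action on it is free, since the left $\B_0$-linear map
$b\otimes b'\mapsto bF(b')$ is surjective modulo a nilpotent ideal. Let
$\Hh_0=\B_0\oplus\mathcal I$, with $\mathcal I$ in degree one and $\B_0$ acting
on it through $\A$. The right-invariant elements of $\B_0$ are the pairs $(c,y)$
with $c\in\CC$ and $y\in\mathcal I$ right-invariant. We put
$d_M(c,y)=y\in\Hh_0^1$.

Let $T$ be the tensor algebra, placed in degree zero, on a copy $\{t_a\}$ of the
space $\A$. It is an $\A$-module *-algebra, with
$a\triangleright t_{a'}=t_{aa'}$ and $t_a^*=t_{\bar a}$. Using the {\it left}
coaction, form the smash product $\Hh=T\otimes\Hh_0$, in which
$\varphi t=(\varphi_{(-1)}\triangleright t)\varphi_{(0)}$. Let $F$ and $d_M$ act
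on the second factor. This is a horizontal structure.

An element $w\in T\otimes\mathcal M$ which commutes with $T$ lies in
$1\otimes E$. To see this, we may assume $w$ homogeneous in tensor degree. If the
degree is positive, the first letters of all the products $wt_a$ lie in a fixed
finite-dimensional space. Choosing $t_a$ outside this space gives $w=0$. In
tensor degree zero, $t_1w=wt_1$ says that $w$ is left-invariant. It follows that
$\Z^1\subseteq Z$. Also $\Z^2=0$.

A covariant projection $E\to Z$ gives a bicovariant projection
$h\colon\mathcal M\to\mathcal I$. The formula $D(t\otimes(a,x))=t\otimes h(x)$
defines a covariant derivative, which obeys the Leibniz rule for multiplication
by $\Omega_M$ on both sides. Hence $\alpha=0$.

Finally, $\Hh^0\oplus(T\otimes\mathcal M)$ is a graded-differential algebra
containing $\Hh$, with $d(t\otimes(a,x))=t\otimes x$. So it receives a covariant
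homomorphism $f$ from $\Uu$, and $f(\E)\subseteq E$ by the above. Choose $\tau$
with values in $\B_0\otimes\B_0$. The image of $\tau(a)$ in $\A\otimes\A$ is then
$\kappa(a^{(1)})\otimes a^{(2)}$. Therefore $f\colon\E\to E$ is a morphism of
crossed modules, and $\sigma f=\nu$. Thus $f\omega_D$ splits $E$ over $\R_D$, for
every weak preconnection $D$. So no $\R_D$ is cofinite, and
Theorem~\ref{thm:fin}(ii) completes the proof.
\end{proof}

\section{Concluding Remarks}

Let $\A$ be the algebra of a finitely generated group $\Lambda$. Every
$\Lambda$-module, with the trivial coaction, is a crossed module. So each
non-zero class in $H^2(\Lambda,\CC)=\Ext^1_\A(\A^+,\CC)$ gives a non-split
extension $E$. For $\Lambda=\mathbb Z^2$, the last construction produces a torus
bundle with $\alpha=0$ and without preconnections. The theory of \cite{D} does
not apply to it, while its natural calculus is finite-dimensional by
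Theorem~\ref{thm:lie}.

Next let $\Lambda$ be Thompson's group of homeomorphisms of the circle. It is
finitely generated, infinite and simple, and $H^2(\Lambda,\CC)\ne0$ \cite{GS}.
Its finite-dimensional representations are trivial, by Malcev's theorem. So the
only cofinite right ideal inside $\A^+$ is $\A^+$, and this quantum group is not
good.

The condition on the centralizer in Theorem~\ref{thm:lie} cannot be omitted, even
for $U(1)$. Consider polynomial forms in real variables $y,z$, with differential
$Q$, whose coefficients are polynomials in hermitian constants $\eta_j$,
$j\in\mathbb Z$. Let $\Omega_M$ be their crossed product with a free group $\Pi$,
whose three generators act by $y\mapsto y+1$, by $z\mapsto z+1$ and by
$(y,z)\mapsto(2y,z/2)$. Let $\Hh=\Omega_M\rtimes\mathbb Z$, where the generator
$\zeta$ shifts the $\eta_j$ and $F(\zeta)=\zeta\otimes\zeta$. Put $Q=0$ on $\Pi$
and on $\zeta$, and $b=i\eta_0y\,dz$. The form $Qb$ is central in $\Omega_M$. So
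$D=Q+[b,\cdot\,]$ restricts to a differential $d_M$, and is a preconnection for
it. In particular $\alpha=0$. The curvature
$\varrho_D(\zeta^j)=i(\eta_0-\eta_j)\,dy\,dz$ has infinite rank. There are no
$\Pi$-invariant polynomial one-forms, and non-trivial conjugacy classes of $\Pi$
are infinite, so $\Z^1=0$. By Lemma~\ref{lem:RD}, every weak preconnection $D'$
satisfies $\varrho_{D'}=\varrho_D$ on $\R_{D'}^{(2)}$. Hence all calculi have
infinite vertical dimension.

We note two limitations. The calculus $\Psi$ is minimal for the property stated
in Theorem~\ref{thm:constr}, and is not claimed to be minimal among all
compatible calculi. And although the bound $n+s(\R)$ is attained, the best bound
in terms of $n$ alone is determined here only up to a factor of two, for the
values of $n$ in Theorem~\ref{thm:fin}(iv).

\appendix
\section{A Whitehead Lemma for Crossed Modules}

Let $G$ be a Drinfeld--Jimbo group. Let $\mathbf U$ be its quantized enveloping
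algebra, with generators $E_i$, $F_i$ and $K_\mu$, where $\mu$ runs over the
weight lattice $\mathbf P$. Put $K_i=K_{\alpha_i}$, so that
$(q_i-q_i^{-1})[E_i,F_i]=K_i-K_i^{-1}$. Let $\mathbf F\subseteq\mathbf U$ be the
locally finite part for the adjoint action. We use the following known results,
see \cite{JL,J,VY}.
\begin{itemize}
\item[(a)] The algebra $\A$ is Noetherian. The category of crossed modules is
equivalent to that of $\mathbf F$-modules inside the semisimple monoidal category
of integrable $\mathbf U$-modules. The equivalence preserves dimensions and the
trivial object.
\item[(b)] The elements $K_\mu$ lying in $\mathbf F$ form an Ore set, and
$\mathbf U$ is free of finite rank over the localization of $\mathbf F$, on
either side.
\item[(c)] By the Harish-Chandra isomorphism, a finite-dimensional simple
$\mathbf U$-module with the central character of the trivial module is
one-dimensional.
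\end{itemize}
The proof below is a reduction to a Whitehead lemma for $\mathbf U$, of the kind
proved by Masuoka \cite{M}. We include the argument for our form of $\mathbf U$.

\begin{lem}\label{lem:white}
If $V$ and $Z$ are finite-dimensional crossed modules, then $\Ext^2(V,Z)=0$.
\end{lem}
\begin{proof}
By duality we may take $Z=\CC$. Resolving $V$ by projective objects
$\mathbf F\otimes X$, with $X$ integrable, we find
$\Ext^2(V,\CC)=\Hom_{\mathbf U}(\Tor_2^{\mathbf F}(\CC,V),\CC)$. By (b),
$\mathbf U$ is flat over $\mathbf F$ and $Y=\mathbf U\otimes_{\mathbf F}V$ is
finite-dimensional. So the dual of $\Tor_2^{\mathbf F}(\CC,V)$ is
$\Ext^2_{\mathbf U}(Y,\CC)$. It suffices to show that this group vanishes for
simple finite-dimensional $Y$. By (c), we may assume that $Y$ is a character
$\chi$. Then $\chi(E_i)=\chi(F_i)=0$ and $\chi(K_i)^2=1$, so $\chi$ has finite
order on $\mathbf P$.

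We have to split a square-zero extension $\widetilde{\mathbf U}\to\mathbf U$ with
kernel $\CC z$, where $uzu'=\epsilon(u)\chi(u')z$. The lifts of the $K_\mu$ form
a group $\widetilde{\mathbf P}$, an extension of $\mathbf P$ by $1+\CC z$. It
acts by conjugation on the preimage of $\CC E_i$, through $\mathbf P$, with the
distinct weights $q^{\alpha_i}$ and $\chi^{-1}$. So $E_i$ has a unique lift
$\tilde E_i$ which is a weight vector, and the same holds for $F_i$. These lifts
satisfy the Serre relations, and $[\tilde E_i,\tilde F_j]=0$ for $i\ne j$,
because the errors lie in $\CC z$ and have weights of infinite order. The
elements $h_i=(q_i-q_i^{-1})[\tilde E_i,\tilde F_i]$ commute with
$\widetilde{\mathbf P}$. It remains to split $\widetilde{\mathbf P}$ in such a
way that $\tilde K_i-\tilde K_i^{-1}=h_i$.

If $\chi\ne\epsilon$, then $H^2(\mathbf P,\chi^{-1})=0$. Any splitting will do,
since the error lies in $\CC z$ and has trivial weight.

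Let $\chi=\epsilon$. Replacing a lift $k$ of $K_i$ by $k+cz$ adds $2cz$ to
$k-k^{-1}$. So there is a unique lift $k_i$ with $k_i-k_i^{-1}=h_i$. By
uniqueness, $k_i$ is central in $\widetilde{\mathbf P}$. The quotient of
$\widetilde{\mathbf P}$ by the subgroup generated by the $k_i$ is a central
extension of a finite group by $\CC$, so it splits. The preimage of a splitting
is the required copy of $\mathbf P$.
\end{proof}

\section{Bundles Attaining the Quadratic Bound}

Here we prove Theorem~\ref{thm:fin}(iv). Let $\Delta$ be the additive group of
hermitian $m\times m$ matrices over $\mathbb F_4$. The group
$L=PGL_m(\mathbb F_4)$ acts on it by $X\mapsto lXl^*$. We take the finite group
$G=\Delta\rtimes L$, written multiplicatively. Let $\Sigma\subseteq\Delta$ be the
set of matrices of rank one.

\begin{lem}\label{lem:group}
{\rm(i)} $\Sigma$ is a conjugacy class with $n$ elements. The products of its
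$n(n-1)/2$ unordered pairs of distinct elements are distinct, and lie outside
$\Sigma\cup\{1\}$.

{\rm(ii)} There are distinct $e_1,\dots,e_5\in\Sigma$ with $e_1e_2e_3e_4e_5=1$.

{\rm(iii)} Every non-trivial class other than $\Sigma$ has at least $n(n-1)/2$
elements.
\end{lem}
\begin{proof}
The $L$-orbits in $\Delta$ are determined by the rank. The number $N_k$ of
matrices of rank $k$ is the number of $k$-dimensional subspaces of
$\mathbb F_4^m$, multiplied by the index of the unitary group in
$GL_k(\mathbb F_4)$. This gives
$$\frac{N_{k+1}}{N_k}=\frac{2^k(4^{m-k}-1)}{2^{k+1}+(-1)^k}\ge1\qquad(0\le k<m).$$
So $N_1=n$ and $N_2=n(n-1)/2$. Every matrix of rank two is a sum of two matrices
of rank one, and (i) follows by counting. We also obtain (iii) for classes inside
$\Delta$.

The set $\Sigma$ is identified with the projective space. The sum of the five
points on a line is a hermitian $2\times2$ matrix invariant under
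$GL_2(\mathbb F_4)$, hence zero. This is (ii).

Consider an element of $G$ with image $l\ne1$ in $L$. Its class has at least
$c\,|(l-1)\Delta|$ elements, where $c$ is the number of conjugates of $l$. As $L$
is doubly transitive on $\Sigma$, we have $c\ge n-1$. The fixed points of $l$ lie
in its eigenspaces, so $l$ moves at least $4^{m-1}-1$ points. By (i), the group
$(l-1)\Delta$ has at least $(4^{m-1}-1)/2$ non-zero elements. Its order is a
power of two, so it is at least $4^{m-1}>n/2$.
\end{proof}

We pass to the base space. Let $\Omega_0$ be the algebra of polynomial forms in
real variables $t,x,y,z$, with coefficients in $\CC[\eta]/(\eta^2-1)$, where
$\eta^*=\eta$. Its differential is $Q_0+Q_1$, where $Q_1=dt\,\partial_t$. Let the
free group $\Pi$ on four generators act by the substitutions
\begin{gather*}
z\mapsto z+1,\qquad y\mapsto y+1,\qquad(t,y)\mapsto(t+1,y-x),\\
(t,x,y,z)\mapsto(t/2,4x,2y,z/2).
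\end{gather*}
They commute with $Q_0$ and $Q_1$. There is no non-zero invariant one-form.
Indeed, invariance under the first three substitutions forces the coefficients in
the frame $dt$, $dx$, $dz$, $dy+t\,dx$ to depend on $x$ only. The fourth
multiplies $x^j$ times these forms by $2^{2j-1}$, $2^{2j+2}$, $2^{2j-1}$ and
$2^{2j+1}$ respectively.

Put $\Omega_M=\Omega_0\rtimes\Pi$, with $Q_0=Q_1=0$ on $\Pi$, and let
$b=i\eta(tx+y)\,dz$. The forms
$$u=Q_0b=i\eta\,(dy+t\,dx)\,dz,\qquad v=Q_1b=i\eta\,x\,dt\,dz$$
are invariant, hence central, and $Q_1u\ne0$. Therefore
$d_M=Q_0+Q_1+[b,\cdot\,]$ is a hermitian differential. On $\Omega_0$ it is the
usual one, so $\Omega_M^0$ generates $\Omega_M$.

Put $\beta=e_2e_3$. We grade $\Omega_M$ by {\it weights} in $\Delta$, giving
$\eta$ the weight $\beta$, giving $dt$ the weight $e_1$, and giving $\Pi$ and all
the other generators the trivial weight. For $k\neq1$, let $d_k$ be the component
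of $d_M$ of weight $k$. Then $d_{e_1}=Q_1$, $d_\beta=[b,\cdot\,]$, and the other
$d_k$ vanish.

Let $\delta_g\in\A$ be the characteristic function of $g\in G$. Put
$\Hh=\Omega_M\otimes\A$, with $\xi\delta_g=\delta_{kg}\xi$ for $\xi$ of weight
$k$, and $F=\id\otimes\phi$. This is a horizontal structure, and we may take
$\tau(a)=\sum_{g,h}a(g^{-1}h)\,\delta_g\otimes\delta_h$. Since non-trivial
conjugacy classes of $\Pi$ are infinite,
\begin{equation}\label{nocentre}
\text{no non-zero element of $\Hh^1$ commutes with $\Pi$.}
\end{equation}
Let $\R$ consist of the functions vanishing on $\Sigma\cup\{1\}$. Then $\R^{(2)}$
consists of those vanishing on $(\Sigma\cup\{1\})^2$, and $s(\R)=n(n-1)/2$.

\begin{lem}
There is a second-order calculus with crossed ideal $\R$.
\end{lem}
\begin{proof}
Let $Q_0,Q_1$ act on the first factor of $\Hh$, and put
$D=Q_0+Q_1+[b,\cdot\,]$. This is a covariant derivative. The restriction of $d-D$
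to $\A$ is a hermitian derivation, so $\omega_D$ is hermitian. Of the three
terms of $D$, only $Q_1$ violates the Leibniz rule, and
$$\ell_D(a)=\sum_ga(g^{-1}e_1g)\,\delta_gQ_1\qquad(a\in\A^+).$$
Further, $D^2\delta_h=(u+v)(\delta_h-\delta_{\beta h})$. So $\varrho_D(a)$ depends
only on the values of $a$ at the conjugates of $1$, $e_1$, $\beta=e_2e_3$ and
$\beta e_1=e_4e_5$. Hence \eqref{second} holds.
\end{proof}

\begin{lem}
Every complete calculus has vertical dimension at least $n(n+1)/2$.
\end{lem}
\begin{proof}
The crossed ideal of such a calculus $W$ consists of the functions vanishing on
$\Sigma'\cup\{1\}$, where $\Sigma'$ is a union of non-trivial classes. The
vertical dimension is $|\Sigma'|$. By Lemma~\ref{lem:group}(iii), it suffices to
show that $\Sigma'$ strictly contains $\Sigma$.

For $g\ne h$ put $\theta_{g,h}=\delta_g\,d\delta_h\in\delta_gW^1\delta_h$. This
form is horizontal if $g^{-1}h\notin\Sigma'$. Put
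$$\delta=\sum_{h\in\Delta}\delta_h,\qquad
\Theta_k=\sum_{h\in\Delta}\theta_{kh,h}\qquad(k\in\Delta,\ k\ne1).$$
The idempotent $\delta$ commutes with $\Omega_M$. Let $\xi$ have weight $j$.
Differentiate $\xi\delta_h=\delta_{jh}\xi$, multiply by $\delta_{jkh}$ on the
left, and sum over $h\in\Delta$. The result is
\begin{equation}\label{impl}
[\Theta_k,\xi]=d_k(\xi)\,\delta.
\end{equation}
By \eqref{nocentre}, if $k\notin\Sigma'$ then $\Theta_k=0$ for $k\ne\beta$, and
$\Theta_k=b\delta$ for $k=\beta$. Since $d_{e_1}\ne0$, it follows that
$e_1\in\Sigma'$. Thus $\Sigma\subseteq\Sigma'$.

Suppose that $\Sigma'=\Sigma$. If exactly one of $g,h$ lies in $\Delta$, then
$\theta_{g,h}\in\delta_g\Hh^1\delta_h=0$. We have
$\delta_g\,d\delta_g=-\sum_{j\ne g}\theta_{g,j}$ and
$(d\delta_h)\delta_h=\sum_{j\ne h}\theta_{j,h}$. Hence
$\delta_g(d\theta_{g,h})\delta_h=-\sum_{j\ne g,h}\theta_{g,j}\theta_{j,h}$, and
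$$\sum_{h\in\Delta}\delta_{kh}(d\theta_{kh,h})\delta_h
=-\sum_{jj'=k}\Theta_j\Theta_{j'},$$
where $j,j'$ run over $\Sigma\cup\{\beta\}$. For $k=\beta$ we have
$\theta_{\beta h,h}=b\delta_h$, and the left side is $u\delta$. For $k=e_1e_2$
and $k=e_1e_3$ the left side is zero. In these two cases $\beta$ does not occur on
the right, because $k\beta$ is $e_1e_3$ or $e_1e_2$. By
Lemma~\ref{lem:group}(i) we obtain
$$[\Theta_{e_2},\Theta_{e_3}]=-u\delta,\qquad
[\Theta_{e_1},\Theta_{e_2}]=[\Theta_{e_1},\Theta_{e_3}]=0.$$
The Jacobi identity gives $[\Theta_{e_1},u\delta]=0$. But by \eqref{impl} this
commutator equals $(Q_1u)\delta\ne0$, a contradiction.
\end{proof}

The last two lemmas prove Theorem~\ref{thm:fin}(iv).

\end{document}
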